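\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\title[Local times of Volterra-L\'evy processes]{An elementary proof of the regularity of local times associated to Volterra-L\'evy processes}
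\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harang and Ling on the H\"older-Sobolev regularity of the local time of a locally non-deterministic Volterra-L\'evy process, in the full range of exponents. At each frequency, the Fourier transform of the occupation measure is a Lipschitz function of time. We bound its moments by applying the chain rule twice and conditioning once, and we bound its H\"older norm by averaging over a single square. No sewing lemma, martingale inequality or Kolmogorov criterion is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The occupation measure of a measurable path $z:[0,T]\to\RR^d$ is the family of measures
\[
\mu_t(B)=\int_0^t \mathbf{1}_B(z_r)\dd r,\qquad t\in[0,T],\quad B\subset\RR^d\text{ Borel}.
\]
When $\mu_t$ has a Lebesgue density $L_t$ for every $t$, one calls $L$ the local time of $z$; see \cite{GH} for the classical theory. Averaging a function along the path then amounts to convolving it with $L$. For this reason, a path whose local time is smooth in space, and H\"older of order above $\frac12$ in time, restores well-posedness when it is added to an ODE with an irregular drift \cite{CG,GG,HP}.
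\medskip

This article concerns the local time of a Volterra-L\'evy process
\begin{equation}\label{eq:VL}
z_t=\int_0^t k(t,r)\dd\scL_r,\qquad t\in[0,T],
\end{equation}
where $\scL$ is a L\'evy process in $\RR^d$ and $k$ is a real, possibly singular kernel. Harang and Ling \cite{HL} proved that a local non-determinism condition on $k$ and $\scL$ gives $L$ exactly this kind of regularity. Our purpose is to prove their theorem by elementary means.
\medskip

The difficulty lies in the oscillatory integrals $\int_s^t e^{i\la\xi,z_r\ra}\dd r$. Their second moments are easy to bound, but time regularity above $\frac12$ in the full range calls for high moments, and then for a bound that is uniform in $s$ and $t$. The classical moment method works with the joint law of many increments \cite{Berman,Nolan,RT}. The proof in \cite{HL} follows Harang and Perkowski \cite{HP} instead. It applies L\^e's stochastic sewing lemma \cite{Le}, identifies the sewn limit with the oscillatory integral, and ends with Kolmogorov's criterion in a Sobolev space. Friesen \cite{Friesen} shortened the identification step and extended the method to Volterra It\^o processes. A second route, due to Catellier and Gubinelli \cite{CG} and developed into general criteria by Galeati and Gubinelli \cite{GG}, combines a martingale decomposition, the Azuma-Hoeffding inequality and chaining. A third is to pass from conditional second moments to all moments by the John-Nirenberg inequality for processes \cite{LeJN,But}, and then to apply Kolmogorov's criterion.
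\medskip

We use none of these tools. The oscillatory integral is Lipschitz in time, and this makes both steps immediate. The chain rule bounds the moment of order $2n$ by the moment of order $2n-2$. A large increment stays large when its endpoints are moved a little, so the supremum over $s,t$ is controlled by an average. Both steps have antecedents. The first is a continuous-time form of Rio's moment inequality for bounded dependent sequences \cite[Chapter 2]{Rio}; see also \cite{DD}. The average in the second is the functional of Garsia, Rodemich and Rumsey \cite{GRR}, although their lemma is not needed. The reduction to oscillatory integrals and the use of the conditional characteristic function are as in \cite{HP,HL}. Our contribution is the observation that these two short computations, given in full in Lemma \ref{lem:key}, suffice for the theorem.

\subsection{Main results}

The following is \cite[Theorem 1]{HL}, with the admissible time exponents written out.

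\begin{thm}\label{thm:main}
Let $z$ be the Volterra-L\'evy process \eqref{eq:VL}, in the sense of Definition \ref{def:VL}, and let $\psi$ be the characteristic exponent of $\scL$. Suppose that for some $\alpha\in(0,2]$, $\zeta\in(0,\frac{\alpha}{d})$ and $c>0$,
\begin{equation}\label{eq:LND}
\int_s^t\re\psi(k(t,r)\xi)\dd r\ge c\,(t-s)^\zeta|\xi|^\alpha,\qquad 0\le s<t\le T,\quad \xi\in\RR^d.
\end{equation}
Then, $\PP$-a.s., $z$ has a square integrable local time $L$, and $L\in\cC^\gamma([0,T];H^\kappa(\RR^d))$ for all $\kappa\in\RR$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:range}
\kappa<\frac{\alpha}{2\zeta}-\frac d2,\qquad \gamma<1-\frac{\zeta}{\alpha}\Big(\kappa+\frac d2\Big).
\end{equation}
The corresponding norms have finite moments of every order. In particular, for every $\kappa<\frac{\alpha}{2\zeta}-\frac d2$ one may take $\gamma>\frac12$.
\end{thm}

Here $\gamma$ depends on $\kappa$, as in the precise form of the theorem in \cite[Section 4.2]{HL}. The wording of \cite[Theorem 1]{HL} could also be read as providing a single $\gamma>\frac12$ for all $\kappa$. Example \ref{ex:sharp} shows that this reading is false even for Brownian motion, and that the upper bound on $\gamma$ in \eqref{eq:range} cannot be raised. For Gaussian processes the range \eqref{eq:range} appears in \cite[Section 3]{HP}.

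Together with Example \ref{ex:log}, the next statement recovers \cite[Corollary 2]{HL}.

\begin{cor}\label{cor:smooth}
Suppose that \eqref{eq:LND} holds for every $\zeta>0$, with $c$ depending on $\zeta$. Then, $\PP$-a.s., $L\in\cC^\gamma([0,T];H^\kappa(\RR^d))$ for all $\gamma\in(0,1)$ and $\kappa\in\RR$. If $z$ also has bounded paths, then $H^\kappa(\RR^d)$ may be replaced by the space $\cD(\RR^d)$ of test functions.
\end{cor}

The application to differential equations in \cite[Theorem 4]{HL} is a pathwise statement whose hypothesis is the conclusion of Theorem \ref{thm:main}. We do not revisit it.

\subsection{Structure of the paper}
Section \ref{sec:occ} recalls how local times are read off from the Fourier transform. Section \ref{sec:VL} defines Volterra-L\'evy processes and bounds their conditional characteristic function. Section \ref{sec:reg} contains the proofs of the main results, followed by two examples.

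\subsection{Notation}
We fix $T>0$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ whose filtration is complete. For a path $A$ in a normed space we put $A_{s,t}=A_t-A_s$ and
\[
\|A\|_\gamma=\sup_{0\le s<t\le T}\frac{\|A_{s,t}\|}{(t-s)^\gamma}.
\]
The space $\cC^\gamma$ consists of the paths with $\|A\|_\gamma<\infty$. For continuous paths the supremum may be restricted to rational times, so it is measurable in any parameters. We write $a\lesssim b$ if $a\le Cb$ with a constant that depends only on $T$, $d$, $c$ and the exponents involved.

\section{Occupation measures and local times}\label{sec:occ}

For a finite signed measure $\nu$ on $\RR^d$, let $\widehat\nu(\xi)=\int e^{i\la\xi,x\ra}\nu(\dd x)$. Up to a normalizing constant, its Sobolev norm of order $\kappa\in\RR$ is given by
\[
\|\nu\|_{H^\kappa}^2=\int_{\RR^d}(1+|\xi|^2)^\kappa|\widehat\nu(\xi)|^2\dd\xi .
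\]
For the occupation measure of $z$ we have
\begin{equation}\label{eq:FT}
\widehat\mu_t(\xi)=\int_0^t\cos\la\xi,z_r\ra\dd r+i\int_0^t\sin\la\xi,z_r\ra\dd r .
\end{equation}
If $\|\mu_t\|_{H^0}<\infty$, then by Plancherel's theorem $\mu_t$ has a density $L_t\in L^2(\RR^d)$, with which we identify it. By Lebesgue's differentiation theorem we may take $L_t(x)=\liminf_{m\to\infty} m^d\mu_t(x+[0,\frac1m]^d)$, with infinite values replaced by $0$. This version is non-negative, and it is jointly measurable in $(\omega,t,x)$ when $z$ is a jointly measurable process. Theorem \ref{thm:main} is therefore a statement about the Sobolev norms of $\mu_{s,t}$.

\section{Volterra-L\'evy processes}\label{sec:VL}

Let $\scL$ be an adapted L\'evy process such that $\scL_{s,t}$ is independent of $\cF_s$ for $s<t$. Its characteristic exponent $\psi$, defined by $\EE[e^{i\la\xi,\scL_t\ra}]=e^{-t\psi(\xi)}$, is continuous and satisfies $\re\psi\ge0$.

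\begin{defn}\label{def:VL}
A jointly measurable process $z$ is a \emph{Volterra-L\'evy process} with kernel $k$ if, for each $t\in[0,T]$, there are step functions $h_m$ converging to $k(t,\cdot)$ a.e.\ on $[0,t]$ such that $\int_0^t h_m\dd\scL\to z_t$ in probability.
\end{defn}

This is the usual meaning of the integral \eqref{eq:VL}, cf.\ \cite{RR}. It covers the constructions in $L^p(\Omega)$ that are used in \cite{HL} for $k(t,\cdot)\in L^\alpha([0,t])$, and it implies that $z$ is adapted. Joint measurability is what makes $\mu_t$ a random measure. Continuity in probability, which is assumed in \cite[Section 4.2]{HL}, provides such a version and will not be needed otherwise.

\begin{prop}\label{prop:cf}
For $0\le s<t\le T$ and $\xi\in\RR^d$, almost surely,
\[
\big|\EE[e^{i\la\xi,z_t\ra}|\cF_s]\big|\le\exp\Big(-\int_s^t\re\psi(k(t,r)\xi)\dd r\Big).
\]
\end{prop}

\begin{proof}
For the step functions $h_m$, independence of the increments gives
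\[
\big|\EE[e^{i\la\xi,\int_0^th_m\dd\scL\ra}|\cF_s]\big|=\exp\Big(-\int_s^t\re\psi(h_m(r)\xi)\dd r\Big).
\]
Let $m\to\infty$, using bounded convergence on the left and Fatou's lemma on the right.
\end{proof}

\section{Regularity of the local time associated to Volterra-L\'evy processes}\label{sec:reg}

\subsection{The local non-determinism condition}
By Proposition \ref{prop:cf}, condition \eqref{eq:LND} implies
\begin{equation}\label{eq:decay}
\big|\EE[e^{i\la\xi,z_r\ra}|\cF_u]\big|\le e^{-c(r-u)^\zeta|\xi|^\alpha},\qquad 0\le u<r\le T,\quad\xi\in\RR^d.
\end{equation}
Apart from measurability and adaptedness, this is the only property of $z$ that we use.

\begin{rem}
In \cite{HL} the condition is written without the real part, which has to be understood when $\psi$ is complex. In \cite[Section 4.1]{HL} it is also phrased as a small-time condition, while the proof there uses it in the form \eqref{eq:LND}. It is enough to assume \eqref{eq:LND} whenever $t-s\le\delta$, for some $\delta\in(0,T]$. Indeed, since $\re\psi\ge0$, shrinking a longer interval $[s,t]$ to $[t-\delta,t]$ gives \eqref{eq:LND} with the constant $c(\delta/T)^\zeta$.
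\end{rem}

\subsection{Regularity of the local time}
We first estimate a single real time integral, such as either of the two in \eqref{eq:FT}.

\begin{lem}\label{lem:key}
Let $f$ be a jointly measurable adapted process with values in $[-1,1]$. Suppose that $|\EE[f_r|\cF_u]|\le g(r-u)$ a.s.\ for all $0\le u<r\le T$, where $g$ is deterministic and integrable. Put
\[
A_t=\int_0^tf_r\dd r,\qquad K=\int_0^Tg(r)\dd r .
\]
Then for all $\eta\in(0,\frac12)$, $\gamma\in(0,1-\eta)$ and $p\in[1,\infty)$,
\[
\big\|\,\|A\|_\gamma\big\|_{L^p(\Omega)}\le C K^\eta,\qquad C=C(\eta,\gamma,p,T).
\]
\end{lem}

\begin{proof}
The process $A$ is adapted\footnote{By Fubini's theorem, $A_u$ is orthogonal to every element of $L^2(\Omega)$ that is orthogonal to $L^2(\Omega,\cF_u,\PP)$.} and its paths are $1$-Lipschitz. Let $n\ge1$ be an integer.

\emph{Step 1: moments.} Applying the chain rule twice, we get for $s<t$
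\[
A_{s,t}^{2n}=2n\int_s^tA_{s,r}^{2n-1}f_r\dd r=2n(2n-1)\int_s^t\!\!\int_u^tA_{s,u}^{2n-2}f_u\,f_r\dd r\dd u .
\]
Take expectations and condition $f_r$ on $\cF_u$. Since $A_{s,u}^{2n-2}\ge0$ and $|f_u|\le1$,
\[
\EE[A_{s,t}^{2n}]\le 2n(2n-1)\,K\int_s^t\EE[A_{s,u}^{2n-2}]\dd u .
\]
By induction on $n$, starting from $A_{s,u}^0=1$,
\begin{equation}\label{eq:moments}
\EE[A_{s,t}^{2n}]\le\frac{(2n)!}{n!}K^n(t-s)^n .
\end{equation}

\emph{Step 2: the H\"older norm.} By \eqref{eq:moments}, the random variable
\[
U=\iint_{0\le u<v\le T}\frac{A_{u,v}^{2n}}{(v-u)^n}\dd u\dd v
\]
satisfies $\EE[U]\lesssim K^n$. Fix a path and times $s<t$ with $a:=|A_{s,t}|>0$, and note that $a\le t-s$. On the square $(u,v)\in[s,s+\frac a4]\times[t-\frac a4,t]$ we have $0<v-u\le t-s$ and, by the Lipschitz property, $|A_{u,v}|\ge\frac a2$. Hence
\begin{equation}\label{eq:square}
U\ge\Big(\frac a4\Big)^2\frac{(a/2)^{2n}}{(t-s)^n},\qquad\text{that is,}\qquad a^{2n+2}\le4^{n+2}\,U\,(t-s)^n .
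\end{equation}
Since $\frac1\eta>2$ and $\frac{1-\gamma}{\eta}>1$, we can choose $n$ so large that $q:=n/\eta$ satisfies $q\ge 2n+2$, $(1-\gamma)q\ge n+2$ and $q\ge p$. Multiplying the second inequality in \eqref{eq:square} by $a^{q-2n-2}\le(t-s)^{q-2n-2}$ gives
\[
|A_{s,t}|^q\lesssim U\,(t-s)^{q-n-2}\lesssim U\,(t-s)^{\gamma q}.
\]
This holds for all $s<t$, so $\EE[\|A\|_\gamma^q]\lesssim\EE[U]\lesssim K^n=K^{\eta q}$. As $q\ge p$, the lemma follows.
\end{proof}

It remains to integrate over the frequencies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ and $\gamma\in(0,1)$ satisfy \eqref{eq:range}, and choose $\eta>0$ with
\[
\frac\zeta\alpha\Big(\kappa+\frac d2\Big)<\eta<\min\Big\{\frac12,\,1-\gamma\Big\}.
\]
By \eqref{eq:decay}, Lemma \ref{lem:key} applies to $f_r=\cos\la\xi,z_r\ra$ and to $f_r=\sin\la\xi,z_r\ra$, with
\[
K=\int_0^Te^{-cr^\zeta|\xi|^\alpha}\dd r\le\min\Big\{T,\ |\xi|^{-\alpha/\zeta}\int_0^\infty e^{-cr^\zeta}\dd r\Big\}\lesssim(1+|\xi|^2)^{-\frac{\alpha}{2\zeta}} .
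\]
Define
\[
Y=\int_{\RR^d}(1+|\xi|^2)^\kappa\,\|\widehat\mu_\cdot(\xi)\|_\gamma^2\dd\xi .
\]
For every $p\in[1,\infty)$, Minkowski's inequality, \eqref{eq:FT} and the lemma (with exponent $2p$) give
\[
\|Y\|_{L^p(\Omega)}\lesssim\int_{\RR^d}(1+|\xi|^2)^{\kappa-\eta\alpha/\zeta}\dd\xi<\infty,
\]
because $\kappa-\eta\alpha/\zeta<-\frac d2$. On the other hand, by the definition of $Y$, every path satisfies
\[
\|\mu_{s,t}\|_{H^\kappa}^2\le Y\,(t-s)^{2\gamma}\qquad\text{for all }0\le s<t\le T.
\]
Since $\mu_0=0$, it follows that $\mu\in\cC^\gamma([0,T];H^\kappa)$ a.s., and that its norm has all moments.

The spaces decrease as $\kappa$ and $\gamma$ increase, so the rational pairs in \eqref{eq:range} yield one null set that serves for all pairs. Finally, $\zeta<\frac\alpha d$ means that $\kappa=0$ is admissible. Outside the null set, every $\mu_t$ therefore has a density $L_t\in L^2(\RR^d)$, as recalled in Section \ref{sec:occ}.
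\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Apply Theorem \ref{thm:main} along a sequence $\zeta\downarrow0$. Every pair $(\kappa,\gamma)\in\RR\times(0,1)$ eventually satisfies \eqref{eq:range}. By Sobolev embedding, each spatial derivative of $L$ is then $\gamma$-H\"older in time in the supremum norm. If the path of $z$ is bounded, all the functions $L_t$ are supported in one compact set.
\end{proof}

We close with two examples. The first shows that the time exponent is sharp, and the second provides processes to which the corollary applies.

\begin{ex}[Fractional stable processes]\label{ex:sharp}
Let $\psi(\xi)=c_\alpha|\xi|^\alpha$ and $k(t,r)=(t-r)^{H-1/\alpha}$ with $0<H<\frac1d$. The left side of \eqref{eq:LND} equals $\frac{c_\alpha}{\alpha H}(t-s)^{\alpha H}|\xi|^\alpha$. Thus $\zeta=\alpha H$, and \eqref{eq:range} reads
\[
\kappa<\frac1{2H}-\frac d2,\qquad\gamma<1-H\Big(\kappa+\frac d2\Big).
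\]
Now let $\alpha=2$, so that $z$ is a Riemann-Liouville fractional Brownian motion. The case $d=1$, $H=\frac12$ is Brownian motion. For $0<h<H$ the paths are $h$-H\"older, so there is a finite random $M\ge1$ with $|z_r|\le Mt^h$ for $0\le r\le t\le T$. If $|\xi|\le(Mt^h)^{-1}$, then $\re\widehat\mu_t(\xi)\ge t\cos1\ge\frac t2$. For $\kappa\ge0$ we obtain
\[
\|L_t\|_{H^\kappa}^2\ge\frac{t^2}{4}\int_{|\xi|\le(Mt^h)^{-1}}|\xi|^{2\kappa}\dd\xi=C\,M^{-2\kappa-d}\,t^{2-h(2\kappa+d)},\qquad C=C(\kappa,d)>0.
\]
Letting $t\downarrow0$ and then $h\uparrow H$, we see that $L\in\cC^\gamma([0,T];H^\kappa)$ forces $\gamma\le1-H(\kappa+\frac d2)$. This bound tends to $\frac12$ as $\kappa\uparrow\frac1{2H}-\frac d2$, so no single $\gamma>\frac12$ works for all $\kappa$. The same scaling obstruction is studied for general paths in \cite{GG}.
\end{ex}

\begin{ex}[Logarithmic kernels]\label{ex:log}
As in \cite{HL}, let $T<1$, $\psi(\xi)=c_\alpha|\xi|^\alpha$ and $k(t,r)=(t-r)^{-1/\alpha}\big(\ln\frac1{t-r}\big)^{-\beta}$ with $\beta>\frac1\alpha$. The left side of \eqref{eq:LND} equals
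\[
\frac{c_\alpha}{\alpha\beta-1}\Big(\ln\frac1{t-s}\Big)^{1-\alpha\beta}|\xi|^\alpha ,
\]
so the condition holds for every $\zeta>0$ and Corollary \ref{cor:smooth} applies. For $\alpha=2$ and $\beta>1$ this is the log-Brownian motion of \cite[Section 4]{HP}, which has a continuous version. Its local time therefore takes values in $\cD(\RR^d)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Berman} S. M. Berman. Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.} 23 (1973), 69--94.

\bibitem{But} O. Butkovsky. Lectures on stochastic sewing with applications. arXiv:2510.12165.

\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

\bibitem{DD} J. Dedecker and P. Doukhan. A new covariance inequality and applications. \emph{Stochastic Process. Appl.} 106 (2003), 63--80.

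\bibitem{Friesen} M. Friesen. Regular occupation measures of Volterra processes. arXiv:2404.05381.

\bibitem{GG} L. Galeati and M. Gubinelli. Prevalence of $\rho$-irregularity and related properties. arXiv:2004.00872.

\bibitem{GRR} A. M. Garsia, E. Rodemich and H. Rumsey, Jr. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.} 20 (1970), 565--578.

\bibitem{GH} D. Geman and J. Horowitz. Occupation densities. \emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem{HL} F. A. Harang and C. Ling. Regularity of local times associated with Volterra-L\'evy processes and path-wise regularization of stochastic differential equations. \emph{J. Theoret. Probab.} 35 (2022), 1706--1735. Numbering refers to arXiv:2007.01093.

\bibitem{HP} F. A. Harang and N. Perkowski. $C^\infty$-regularization of ODEs perturbed by noise. arXiv:2003.05816.

\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020), paper no.~38.

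\bibitem{LeJN} K. L\^e. Quantitative John-Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.

\bibitem{Nolan} J. P. Nolan. Local nondeterminism and local times for stable processes. \emph{Probab. Theory Related Fields} 82 (1989), 387--410.

\bibitem{RR} B. S. Rajput and J. Rosi\'nski. Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82 (1989), 451--487.

\bibitem{Rio} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, Berlin, 2017. French original, 2000.

\bibitem{RT} M. Romito and L. Tolomeo. Yet another notion of irregularity through small ball estimates. arXiv:2207.02716.

\end{thebibliography}

\end{document}
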